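\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\W{{\mathcal W}}
\def\Sym{\operatorname{Sym}}
\def\Pic{\operatorname{Pic}}
\def\Alb{\operatorname{Alb}}
\def\alb{\operatorname{alb}}
\def\kod{\operatorname{kod}}
\def\mult{\operatorname{mult}}
\def\ord{\operatorname{ord}}
\def\Supp{\operatorname{Supp}}
\def\PGL{\operatorname{PGL}}

\begin{document}

\title[A Reider-like theorem in any gonality]{A Reider-like theorem for families of singular curves of any gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of integral curves on a smooth projective surface $S$ whose normalizations have a pencil of degree $k$. Let $\delta$ be the difference between their arithmetic and geometric genera. We show that a family of dimension at least $2k+1$ has a limit $D_1+D_2$ in which both summands move and $D_1.D_2\le\delta+k$. Dimension $2k$ suffices if $q(S)>0$, and $2k-1$ if $p_g(S)>0$. In the last case we find the optimal bound for any number of summands. For hyperelliptic curves on surfaces of nonnegative Kodaira dimension, we lower the dimension needed for Knutsen's Reider-like inequalities from five to four, and show that three is not enough.
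\end{abstract}

\maketitle

\section{Introduction}

This paper is about large families of singular curves of given gonality on a surface, and the special divisors that they force to exist. Let $S$ be a smooth complex projective surface. Let $V$ be a family of integral curves of class $C$, of geometric genus $g$ and arithmetic genus $g+\delta$, whose normalizations carry a $g^1_k$.

Smooth curves of large self-intersection can be studied by Reider's method \cite{Re}. For singular curves with hyperelliptic normalizations, Flamini, Knutsen and Pacienza \cite{FKP} showed that $C$ is a sum of two moving classes if $p_g(S)>0$ and $\dim V\ge3$. Knutsen \cite[Thm.~3.3]{Kn} turned this into a Reider-like statement. Under the same hypotheses, or if $\kod(S)\ge0$ and $\dim V\ge5$, there is a divisor $D$ with $h^0(D)\ge2$, $h^0(C-D)\ge2$, $D^2\le(C-D)^2$ and
\begin{equation}\label{eq:kn}
0\le 2D^2\le D.C\le D^2+\delta+2\le2(\delta+2).
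\end{equation}
For $k>2$, the closest results we know concern the primitive class of a general $K3$ or abelian surface. Ciliberto and Knutsen \cite{CK} constructed families of dimension $2k-2$ in the $K3$ case. Knutsen, Lelli-Chiesa and Mongardi \cite{KLM} proved that $\dim V\le2k-2$ in both cases.

We improve Knutsen's theorem in three ways. First, we allow every gonality and every surface. Theorem \ref{thm:main} says that if
\begin{equation}\label{eq:bounds}
\dim V\ge\begin{cases}2k-1&\text{when }p_g(S)>0,\\ 2k&\text{when }p_g(S)=0,\ q(S)>0,\\ 2k+1&\text{when }p_g(S)=q(S)=0,\end{cases}
\end{equation}
then the family has a limit $D_1+D_2$, with both summands moving algebraically, such that $D_1.D_2\le\delta+k$. This gives \eqref{eq:kn} with $\delta+k$ in place of $\delta+2$.

Second, larger families give stronger inequalities. If $p_g(S)>0$ and $\dim V\ge m(k+1)-3$, we obtain $m$ moving summands with
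\begin{equation}\label{eq:sum}
\sum_{i<j}D_i.D_j\le\delta+k(m-1).
\end{equation}
This bound on $\dim V$ is optimal for all $k,m\ge2$ (Example \ref{exa:k3}). For $k=2$ it yields a divisor with $D.(C-D)<4+6\delta/(\dim V+1)$.

Third, in Knutsen's own setting, a divisor $D$ with all the properties listed above, including $h^0(D),h^0(C-D)\ge2$, exists whenever $\kod(S)\ge0$ and $\dim V\ge4$ (Theorem \ref{thm:hyp}). A family on a bielliptic surface shows that four cannot be replaced by three (Example \ref{exa:biell}).

The argument of \cite{FKP,Kn} bends and breaks rational curves in a symmetric product of $S$. When $p_g(S)>0$ we do the same. When $p_g(S)=0$ and $\kod(S)\ge0$, that argument needs $\dim V\ge4k-3$, since it fixes two whole divisors of the pencil. Our main new step is to fix only one point in each of the two divisors. We show that either the curve breaks, or further points run into the fixed ones, each at the cost of a single parameter. This step-by-step increase of a local degree was suggested by the ramification theorem of Gaffney and Lazarsfeld \cite{GL}.

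Section \ref{sec:exa} contains the setting, two dimension bounds and the examples. The general theorem is proved in Section \ref{sec:reider} and the hyperelliptic one in Section \ref{sec:hyp}. Section \ref{sec:rem} records what remains open.

\section{Setting, dimension bounds and examples}\label{sec:exa}

We work under the following assumptions:
\begin{equation}\label{eq:ass1}
\parbox{0.86\textwidth}{$S$ is a smooth complex projective surface and $V$ is an irreducible locally closed subvariety of its Hilbert scheme, with $\dim V>0$. The members of $V$ are integral curves of geometric genus $g$ and arithmetic genus $g+\delta$, whose normalizations have a morphism of degree $k\ge2$ to $\PP^1$.}
\end{equation}
We write $C$ for a general member and for its algebraic equivalence class, and $f:\widetilde C\to S$ for its normalization. The class $C$ is nef, and $C^2>0$ if $\dim V\ge2$.

An integral curve on $S$ is \emph{moving} if it is not an isolated point of the Hilbert scheme. Such a curve is nef, and it has $h^0\ge2$ if $q(S)=0$. Fix a polarization. Only finitely many integral curves of degree at most that of $C$ are not moving. We denote their union by $Z$.

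Let $p:S\times\PP^1\to S$ be the projection. An integral curve in $S\times\PP^1$ is \emph{vertical} if it has the form $G\times\{t\}$, and \emph{horizontal} otherwise. For an effective $1$-cycle $\Gamma$, let $\Gamma(t)$ be the $0$-cycle cut on $S\times\{t\}\simeq S$ by its horizontal components. The \emph{degree} of $\Gamma$ means $\deg\Gamma(t)$. We say that $\Gamma$ \emph{breaks at} $t$ if it has a component $G\times\{t\}$ with $G$ moving.

A morphism $\pi:\widetilde C\to\PP^1$ of degree $k$ gives a curve $\Gamma=(f,\pi)(\widetilde C)$. These curves form a constructible, $\PGL_2$-invariant subset of the Chow variety of $S\times\PP^1$. In it we fix an invariant irreducible locally closed subset $W$ that dominates $V$ under $p_*$, and we let $\overline W$ be its closure. Then
\[
\dim W\ge\dim V+3.
\]
Let $R\subset\Sym^k(S)$ be the closure of the set of all $\Gamma(t)$ with $\Gamma\in W$. A general $\xi\in R$ consists of $k$ distinct points and avoids any given curve on $S$. For general $t_1,\dots,t_m\in\PP^1$, let $\rho_m$ be the dimension of the image of
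\begin{equation}\label{eq:ev}
W\to R^m,\qquad\Gamma\mapsto(\Gamma(t_1),\dots,\Gamma(t_m)).
\end{equation}

The first bound is an infinitesimal version of Mumford's theorem \cite{Mu}.

\begin{lemma}\label{lem:mum}
Assume \eqref{eq:ass1}. If $H^0(\widetilde C,f^*K_S)\ne0$, for instance if $p_g(S)>0$, then $\rho_m\le mk$ for all $m\ge2$. Otherwise $\dim V\le g-1-K_S.C$.
\end{lemma}

\begin{proof}
Near a general $\Gamma\in W$ the curves can be normalized simultaneously. A tangent vector $v$ to $W$ at $\Gamma$ therefore gives a section of $(f,\pi)^*T_{S\times\PP^1}/T_{\widetilde C}$. At a point $z$ where $\pi$ is unramified, this section has a unique representative $v_z\in T_{f(z)}S$. For general $t$, the differential of $\Gamma\mapsto\Gamma(t)$ is $e_t(v)=(v_z)_{\pi(z)=t}$.

Let $0\ne\omega\in H^0(f^*K_S)$. By invariance, we may assume that the fibres of $\pi$ over $0$ and $\infty$ are general, so that $\omega$ has no zero on them. Contracting $\omega\wedge dt/t$ with two tangent vectors $v,w$ gives a $1$-form on $\widetilde C$ with at most simple poles on these fibres. The residue theorem gives
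\[
\sum_{\pi(z)=0}\omega(v_z,w_z)-\sum_{\pi(z)=\infty}\omega(v_z,w_z)=0.
\]
So the image of $(e_0,e_\infty)$ is isotropic in a symplectic space of dimension $4k$, and $\rho_2\le2k$. Put $\rho_0=0$. The difference $\rho_{j+1}-\rho_j$ is the rank of a general $e_t$ on $\bigcap_{i\le j}\ker e_{t_i}$, so it does not increase with $j$. Hence $\rho_m/m\le\rho_2/2\le k$.

The tangent space to $V$ at its general point injects into $H^0(K_{\widetilde C}-f^*K_S)$ by $v\mapsto v\wedge df$. If $H^0(f^*K_S)=0$, this space has dimension $g-1-K_S.C$.
\end{proof}

The setting of \cite{Kn} is \eqref{eq:ass1} together with
\begin{equation}\label{eq:ass2}
\kod(S)\ge0,\qquad k=2,\qquad g\ge2.
\end{equation}
Here $\dim W=\dim V+3$, because the $g^1_2$ is unique. Also $\dim R\le3$, because $\Sym^2(S)$ is not uniruled.

\begin{lemma}\label{lem:surf}
Assume \eqref{eq:ass1}, \eqref{eq:ass2} and $\dim V\ge3$. Suppose that $p_g(S)>0$, or that $q(S)>0$ and the sum map $R\to\Alb S$ is constant. Then $R$ is a rational surface.
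\end{lemma}

\begin{proof}
The variety $R$ is covered by a family of rational curves of dimension at least three. So it suffices to exclude $\dim R=3$. For $p_g(S)>0$ this is done in \cite[Prop.~3.6]{FKP}.

Let $p_g(S)=0$. We may assume that $S$ is minimal. Then $q(S)=1$ and $\chi(\O_S)=K_S^2=0$. By \cite[Prop.~VI.6]{Be}, either the Albanese fibration is smooth, or it is elliptic and its singular fibres are multiples $m_iF_i$ of smooth curves. Hence a nonzero $1$-form $\theta$ on $S$ has zero scheme $\Theta=\sum(m_i-1)F_i$. Either $\Theta=0$, or $\Theta\equiv K_S$ by the canonical bundle formula.

Suppose that $\dim R=3$. Take a general two-dimensional subfamily of the normalized curves, with smooth total space $\mathcal C$ and hyperelliptic involution $\iota$. Then $h=(f,f\iota):\mathcal C\to S\times S$ is generically finite onto its image. Since $\alb\circ f+\alb\circ f\iota$ is a constant $c$, the restriction of $dh$ to a general fibre $\widetilde C$ takes values in the rank three bundle
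\[
\mathcal K=\ker\big((\theta,\theta):h^*T_{S\times S}|_{\widetilde C}\to\O_{\widetilde C}\big).
\]
We have $\deg\mathcal K\le-2K_S.C+\Theta.C\le0$ and $\deg T_{\mathcal C}|_{\widetilde C}=2-2g$. So $dh$ drops rank at no more than $2g-2$ points of $\widetilde C$. But $h$ maps the fixed surface of $\iota$ into the curve $\{(x,x):2\alb(x)=c\}$. Hence $dh$ drops rank at all $2g+2$ Weierstrass points, a contradiction.
\end{proof}

The next two examples will show that our bounds are sharp.

\begin{exa}\label{exa:k3}
Let $S$ be a $K3$ surface with $\Pic S=\ZZ H$ and $H^2=4k-6$. By \cite{La}, a general curve in $|H|$ has gonality $k$, and a $g^1_k$ on it gives a globally generated bundle $E$ of rank two with
\[
\det E=H,\qquad c_2(E)=k,\qquad h^0(E)=k+1,\qquad h^0(E(-H))=0.
\]
Thus every nonzero section of $E$ has a finite zero scheme. The variety $I=\{(x,[s]):s(x)=0\}$ is finite of degree $k$ over $\PP^k=\PP H^0(E)$. It is a projective bundle over $S$, and its fibres $I_x\subset\PP^k$ have codimension two.

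Let $\Lambda\subset\PP^k$ be a general rational curve of degree $d$. The pullback of $I$ to its normalization is smooth by Kleiman's transversality theorem, and connected by the Fulton--Hansen theorem. This pullback maps birationally onto a curve $C_\Lambda\in|dH|$, because meeting a given $I_x$ twice imposes two conditions on the translates of $\Lambda$. The equation of $C_\Lambda$ is the pullback of the Chow form of $\Lambda$ under $x\mapsto I_x$. This is a linear projection of the Chow variety. It is defined everywhere, since $I\to\PP^k$ is finite, so it has finite fibres. We obtain a family as in \eqref{eq:ass1} with
\[
V\subset|dH|,\qquad\dim V=(d+1)(k+1)-4.
\]

For $d=m-1$ we have $\dim V=m(k+1)-4$, and $C$ is not a sum of $m$ nonzero effective classes. For $k=2$ and $d=m$ we recover the double planes of \cite[Example~2.7]{Kn}, where $\delta=(m-1)(m-2)$. There the only decomposition into $m$ summands gives equality in \eqref{eq:sum}.
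\end{exa}

\begin{exa}\label{exa:biell}
Let $E,F$ be elliptic curves and $\epsilon\in E$ a point of order two. Let $S$ be the quotient of $E\times F$ by $\sigma(u,v)=(u+\epsilon,-v)$. This bielliptic surface is known to be birational to a double plane \cite{Yo}. Choose a coordinate $h:E\to E/{\pm}\simeq\PP^1$ with $h(u+\epsilon)=-h(u)$. Then $h$ is unramified over $0$ and $\infty$. If $x,y$ are Weierstrass coordinates on $F$, the function $\phi=y/(\lambda x+\mu)$ is odd of degree three for general $\lambda,\mu$, and it has no branch point in common with $h$. For $c\in E$, the curve
\[
\widehat C=\{(u,v):h(u-c)=\phi(v)\}
\]
is therefore smooth, ample and $\sigma$-invariant, with $\widehat C^2=12$. Its quotient $C\subset S$ is smooth of genus four, and $C\to F/{\pm}$ has degree two. The curve determines $2c$, as the sum of the two points over any $v$. It then determines $\phi$ up to finitely many choices. So we have a family satisfying \eqref{eq:ass1} and \eqref{eq:ass2} with $\dim V=3$.

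Suppose that $C\equiv D_1+D_2$ with $h^0(D_i)\ge2$. As $S$ has Picard number two, the pullback of $D_i$ has class $b_i[0\times F]+d_i[E\times0]$ with integers $b_i,d_i\ge0$. Here $b_1+b_2=2$ and $d_1+d_2=3$. Each $b_i$ is even, since $E\times0$ is the pullback of a curve on $S$. So we may assume that $b_1=0$ and $b_2=2$.

The moving part of $|D_1|$ then contains a fibre of $S\to F/{\pm}$. Hence $d_1\ge2$ and $d_2\le1$. If $d_2=0$, then $D_2$ is a single fibre of $S\to E/\langle\epsilon\rangle$, and $h^0(D_2)=1$. If $d_2=1$, then $D_2$ is ample with $D_2^2=2$, and $h^0(D_2)=\chi(D_2)=1$. So no such decomposition exists.
\end{exa}

\section{A Reider-like result in every gonality}\label{sec:reider}

Throughout this section we assume \eqref{eq:ass1}. We first show that a cycle which breaks at $m$ points gives the inequality \eqref{eq:sum}. The proof degenerates the kernel sheaf of Lazarsfeld \cite{La} attached to a multiple of the pencil. Such multiples were used in \cite{CK}.

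\begin{lemma}\label{lem:ineq}
Let $\Gamma_0\in\overline W$ contain $G_i\times\{t_i\}$ for $i=1,\dots,m$, where the $G_i$ are integral curves and the $t_i$ are distinct. Then $p_*\Gamma_0=D_1+\dots+D_m$ with $D_i\ge G_i$, and \eqref{eq:sum} holds.
\end{lemma}

\begin{proof}
Choose a smooth pointed curve $(B,0)$ and a family $\Gamma_b\in W$, $b\ne0$, with limit $\Gamma_0$. Let $Y\subset S\times\PP^1\times B$ be the closure of its total space, and put $U=H^0(\O_{\PP^1}(m-1))$. Let $\A$ be the image of
\[
U\otimes\O_{S\times B}\to(p\times\mathrm{id})_*\big(\O_Y\otimes\O_{\PP^1}(m-1)\big).
\]
It has no $\O_B$-torsion, so it is flat over $B$. For general $b$, the fibre $\A_b$ is a subsheaf of finite colength of $f_*\pi^*\O(m-1)$. Hence the $1$-cycle of $\A_0$ is $p_*\Gamma_0$, and
\[
\chi(\A_0)\le k(m-1)+1-g.
\]

Identify $U$ with $\CC^m$ by evaluation at the $t_i$. A local section $(h_1,\dots,h_m)$ of the kernel of $\O_S^m\to\A_0$ lifts to a section that vanishes on $Y$. So $h_i$ vanishes on $G_i$. The coordinate flag of $\O_S^m$ therefore induces a filtration of $\A_0$ with quotients $\O_S/J_i$, where $0\ne J_i\subset\O_S(-G_i)$. Let $D_i$ be the divisorial part of the subscheme defined by $J_i$. Then $D_i\ge G_i$ and $\sum D_i=p_*\Gamma_0$. Finally,
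\[
\chi(\A_0)\ge\sum\chi(\O_{D_i})=1-g-\delta+\sum_{i<j}D_i.D_j.\qedhere
\]
\end{proof}

For an integral curve $\Lambda\subset R$, let $S_\Lambda\subset S$ be the union of the supports of its points. Every $\xi\in\Lambda$ meets an integral curve contained in $S_\Lambda$. To see this, lift $\Lambda$ to $S^k$ and take a nonconstant projection.

The next lemma is a genus zero form of the Bend-and-Shatter lemma of Jovinelly, Lehmann and Riedl \cite[Lemma~2.1]{JLR}. We give a short proof.

\begin{lemma}\label{lem:shatter}
Suppose that $\dim W\ge\rho_m+m$, and let $(\xi_1,\dots,\xi_m)$ lie in the image of \eqref{eq:ev}. Then there are integral rational curves $\Lambda_i\subset R$ through $\xi_i$, and a cycle $\Gamma_0\in\overline W$ whose support contains every $S_{\Lambda_i}\times\{t_i\}$.
\end{lemma}

\begin{proof}
Embed $R$ in a projective space. The map $t\mapsto\Gamma(t)$ determines $\Gamma$, and it is given by a tuple $\varphi$ of binary forms, up to a scalar. The fibre of \eqref{eq:ev} thus becomes a set of dimension at least $m$ in the projective space of tuples for which each $\varphi(t_i)$ lies on the line representing $\xi_i$. In that space, each condition $\varphi(t_i)=0$ defines a hyperplane. So the closure of the fibre contains a tuple that vanishes at all the $t_i$.

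Approach this tuple along a smooth pointed curve $(B,0)$, and let $\Gamma_0$ be the limit cycle. The rational map $B\times\PP^1\dashrightarrow R$ has an isolated base point at each $(0,t_i)$. On a resolution, the exceptional tree over $(0,t_i)$ is not contracted to a point. Its image contains $\xi_i$, because the tree meets the strict transform of $B\times\{t_i\}$. Take for $\Lambda_i$ a component of this image through $\xi_i$. The claim on the support of $\Gamma_0$ follows by passing to the limit.
\end{proof}

To treat surfaces with $p_g(S)=0$, we need to choose the coordinate on $\PP^1$ carefully in a degeneration.

\begin{lemma}\label{lem:coord}
Let $\Gamma_b$ be a family of integral horizontal curves over a punctured smooth curve $B\setminus\{0\}$, and let $G$ be a component of $\lim p_*\Gamma_b$. After a ramified base change, there are $\gamma_b\in\PGL_2$, meromorphic in $b$ near $0$, such that $\Gamma_0=\lim\gamma_b\Gamma_b$ has a horizontal component mapping onto $G$.

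If $\Gamma_0$ also has a component $G'\times\{s_0\}$, then some cycle in the closure of its $\PGL_2$-orbit contains $G\times\{0\}$ and $G'\times\{\infty\}$.
\end{lemma}

\begin{proof}
Normalize the total space, and take a general point on a component of the special fibre that maps onto $G$. Replace the local parameter $b$ by a suitable root. We get a holomorphic map $(b,w)\mapsto(x(b,w),t(b,w))\in\Gamma_b$ from a bidisc, with $x(0,\cdot)$ a nonconstant map to $G$. We may assume that $t$ is finite. As $\Gamma_b$ is horizontal, we can write
\[
t(b,w)-t(b,0)=b^Ns(b,w),\qquad s(0,\cdot)\not\equiv0.
\]
Since $s(0,0)=0$, the function $s(0,\cdot)$ is not constant. So $\gamma_b(t)=(t-t(b,0))/b^N$ has the required property. For the last assertion, move $s_0$ to $\infty$, apply $s\mapsto\lambda s$, and let $\lambda$ tend to $0$.
\end{proof}

\begin{prop}\label{prop:break}
Put $\varepsilon=1$ if $q(S)>0$, and $\varepsilon=0$ otherwise. If $\dim V>2k-\varepsilon$, then some cycle in $\overline W$ breaks at two distinct points.
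\end{prop}

\begin{proof}
Suppose that no cycle in $\overline W$ does. Let $\W$ be the set of effective subcycles of members of $\overline W$. It is closed and $\PGL_2$-invariant, and none of its members breaks at two points.

Consider pairs $(\alpha,\beta)$ of effective $0$-cycles on $S\setminus Z$, possibly zero. Call a pair \emph{admissible} if the supports are disjoint and, in case $\varepsilon=1$, no nonzero cycle of degree zero supported on $\Supp(\alpha+\beta)$ maps to zero in $\Alb S$. For such a pair and $d\ge1$, let $T^+(d,\alpha,\beta)$ be the set of $\Gamma\in\W$ of degree $d$ that break nowhere and satisfy
\[
\Gamma(0)\ge\alpha,\qquad\Gamma(\infty)\ge\beta.
\]
Let $T(d,\alpha,\beta)$ be the subset of integral curves. Both sets are constructible. We claim that
\begin{equation}\label{eq:claim}
\dim p_*T^+(d,\alpha,\beta)\le e-\varepsilon,\qquad\text{where } e=2d-\deg\alpha-\deg\beta.
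\end{equation}
A negative bound means that the set is empty. Since $W\subset T^+(k,0,0)$, the claim contradicts the hypothesis on $\dim V$. It is clear for $e<0$, and we prove it by induction on $e$.

\smallskip\noindent\emph{Step 1: reduction to integral curves.}
A cycle in $T^+(d,\alpha,\beta)$ is a sum of vertical curves lying over $Z$ and of curves $\Gamma_i\in T(d_i,\alpha_i,\beta_i)$, possibly repeated. Here $\sum d_i=d$, $\sum\alpha_i=\alpha$ and $\sum\beta_i=\beta$. There are finitely many choices for these data and for the image in $S$ of the vertical part. The corresponding numbers $e_i$ are nonnegative and add up to $e$, so $\sum(e_i-\varepsilon)\le e-\varepsilon$. It therefore suffices to prove the bound for $T=T(d,\alpha,\beta)$.

If $e=0$ and $\Gamma\in T$, then $\alpha=\Gamma(0)$ and $\beta=\Gamma(\infty)$ are rationally equivalent. This is impossible if $\varepsilon=1$. So we may assume that $e\ge\varepsilon$. Suppose that the closure of $p_*T$ has a component $V'$ of dimension $n>e-\varepsilon$. In particular, $n\ge1$.

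\smallskip\noindent\emph{Step 2: the case $\alpha=0$ or $\beta=0$.}
By symmetry, let $\alpha=0$. The pairs formed by a general member of $V'$ and a point $x$ on it make up an irreducible variety of dimension $n+1$, which dominates $S$. For a general such pair, a translation of $\PP^1$ fixing $\infty$ places $x$ in $\Gamma(0)$. For very general $x\in S$, the pair $(x,\beta)$ is thus admissible and $\dim p_*T(d,x,\beta)\ge n-1$. This contradicts the induction hypothesis.

\smallskip\noindent\emph{Step 3: a complete family on which multiplicities do not jump.}
We may now pick $x\in\Supp\alpha$ and $y\in\Supp\beta$. Let $\Sigma$ be the closure of the union of the sets $p_*T^+(d,\alpha',\beta')$, where $(\alpha',\beta')$ is one of the admissible pairs
\[
(\alpha+x,\beta),\qquad(\alpha,\beta+y),\qquad(\alpha+\beta+x,0),\qquad(\alpha+\beta+y,0).
\]
By induction, $\dim\Sigma\le e-1-\varepsilon\le n-2$. A general complete intersection curve in $V'$ therefore misses $\Sigma$. Lifting it to $T$, we obtain a smooth projective curve $B$ and a family $\Gamma_b\in T$ over a dense open set $B^\circ\subset B$. The cycle $p_*\Gamma_b$ is not constant, and none of its values or limits lies in $\Sigma$.

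Let $u\in\O_{S,x}$ and $v\in\O_{S,y}$. Sum $u$ over the points of $\Gamma_b(t)$ that tend to $x$ as $t\to0$. Likewise, sum $v$ over those that tend to $y$ as $t\to\infty$. This gives convergent series
\begin{equation}\label{eq:trace}
\sum_{i\ge0}c_i(u)\,t^i\qquad\text{and}\qquad\sum_{j\ge0}c'_j(v)\,t^{-j},
\end{equation}
whose coefficients are functions on $B^\circ$. For $i,j\ge1$, the product $c_i(u)^jc'_j(v)^i$ is unchanged when $t$ is rescaled.

\smallskip\noindent\emph{Step 4: these products are holomorphic on $B$.}
Let $b_0\in B$. The limit of $p_*\Gamma_b$ at $b_0$ passes through $x\notin Z$, so it has a moving component $G$. Lemma \ref{lem:coord} gives, after base change, a coordinate $s=\gamma_b(t)$ and a limit $\Gamma_0\in\W$. (For $b_0\in B^\circ$ we simply take $s=t$.) By the second part of that lemma, $\Gamma_0$ breaks nowhere. After a constant change of $s$, both $\sigma=\gamma_b(0)$ and $\sigma'=\gamma_b(\infty)$ are holomorphic functions of $b$ near $b_0$.

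Project the total space of the family $\gamma_b\Gamma_b$ to the $(s,b)$-plane. Near a point $(z,s,b_0)$ with $z\notin Z$, this map is a finite branched covering. Its local degree is the multiplicity of $z$ in $\Gamma_0(s)$. Hence
\[
\Gamma_0(\sigma(b_0))\ge\alpha,\qquad\Gamma_0(\sigma'(b_0))\ge\beta.
\]
If $\sigma(b_0)=\sigma'(b_0)$, this common cycle contains $\alpha+\beta$, since the supports are disjoint. Now $p_*\Gamma_0\notin\Sigma$. So in either case the multiplicity of $x$ in the first cycle is exactly its multiplicity in $\alpha$, and likewise for $y$ and $\beta$.

It follows that, for $b$ near $b_0$, all sheets of the covering near $(x,\sigma(b_0),b_0)$ pass through $x$ at $s=\sigma(b)$. The first series in \eqref{eq:trace} is therefore the trace of $u$ for this covering, which is holomorphic in $(s,b)$. The same holds for the second series. After rescaling $t$ by a function of $b$, we have
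\[
s=\frac{\sigma-\sigma't}{1-t}.
\]
This is holomorphic in $(t,b)$ near $(0,b_0)$ and near $(\infty,b_0)$. So all the rescaled coefficients are holomorphic at $b_0$. The products are thus holomorphic on $B^\circ$ and bounded near the remaining points, as required.

\smallskip\noindent\emph{Step 5: conclusion.}
As $B$ is compact, the products are constant. The traces of all local functions determine a $0$-cycle. Since $\Gamma_b$ is integral and differs from $\{y\}\times\PP^1$, some $c'_j(v)$ with $j\ge1$ is not identically zero. On a small disc in $B^\circ$, rescale $t$ so that $c'_j(v)=1$. Then all the $c_i(u)$ are constant on the disc. Hence the germ at $(x,0)$ of the rescaled curve does not depend on $b$. An integral curve is determined by its germ, so $p_*\Gamma_b$ is constant. This contradiction proves \eqref{eq:claim}.
\end{proof}

The passage to inequalities of Reider type is essentially the one in \cite{Kn}.

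\begin{lemma}\label{lem:hodge}
Suppose that $C^2>0$ and $C\equiv D_1+D_2$, with $D_1.D_2\le\ell$ and $D_i\ge G_i$ for nonzero effective nef divisors $G_i$. Keeping these properties and the divisor $D_1+D_2$, we can arrange that one summand $D$ satisfies $D^2\le(C-D)^2$ and
\begin{equation}\label{eq:reider}
0\le2D^2\stackrel{(i)}{\le}D.C\le D^2+\ell\stackrel{(ii)}{\le}2\ell.
\end{equation}
Equality in (i) or (ii) implies $C\equiv2D$.
\end{lemma}

\begin{proof}
Choose the decomposition with $D_i\ge G_i$ that minimizes $D_1.D_2$. Then $D_i.(C-D_i)\le G_i.(C-G_i)$, so $D_i^2\ge G_i^2+(D_i-G_i).C\ge0$. Let $D$ be the summand with the smaller square. The Hodge index theorem gives $D^2\le D_1.D_2\le\ell$, which is \eqref{eq:reider}. Since $C^2>0$, it also shows that $D^2=D_1.D_2$ only if $D_1\equiv D_2$.
\end{proof}

We can now prove the main result. Let $\overline V$ be the closure of $V$ in the Hilbert scheme.

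\begin{thm}\label{thm:main}
Assume \eqref{eq:ass1} and one of the following:
\begin{itemize}
\item[(a)] $m=2$ and $\dim V\ge2k+1$;
\item[(b)] $m=2$, $q(S)>0$ and $\dim V\ge2k$;
\item[(c)] $m\ge2$, $p_g(S)>0$ and $\dim V\ge m(k+1)-3$.
\end{itemize}
Then $\overline V$ contains a sum $D_1+\dots+D_m$ of effective divisors, each having a moving component, with
\[
\sum_{i<j}D_i.D_j\le\delta+k(m-1).
\]
The same member of $\overline V$ can be written as $D+D'$, where $D$ and $D'$ are effective and each has a moving component, $D^2\le D'^2$, and \eqref{eq:reider} holds with
\[
\ell=\Big\lfloor\frac2m\big(\delta+k(m-1)\big)\Big\rfloor.
\]
In particular $\ell=\delta+k$ for $m=2$. If $q(S)=0$, all these divisors have $h^0\ge2$.
\end{thm}

\begin{proof}
Some cycle in $\overline W$ breaks at $m$ points. In cases (a) and (b) this is Proposition \ref{prop:break}. In case (c), Lemma \ref{lem:mum} gives $\dim W\ge m(k+1)\ge\rho_m+m$. Apply Lemma \ref{lem:shatter} with the $\xi_i$ disjoint from $Z$. Each $S_{\Lambda_i}$ contains an integral curve through a point of $\xi_i$. That curve is a component of $p_*\Gamma_0$ not contained in $Z$, so it is moving.

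Lemma \ref{lem:ineq} now gives the $D_i$. Since $\sum_iD_i.(C-D_i)=2\sum_{i<j}D_i.D_j$, one of them satisfies $D_i.(C-D_i)\le\ell$. We conclude by Lemma \ref{lem:hodge}.
\end{proof}

\begin{cor}
Assume \eqref{eq:ass1}. Suppose that the numerical classes on $S$ are the integer multiples of an ample class $H$, and that $C\equiv dH$. If $d=1$, then $\dim V\le2k$. If $p_g(S)>0$, then $\dim V\le(d+1)(k+1)-4$ for every $d$.
\end{cor}

By Example \ref{exa:k3}, the last bound is attained for all $d$ and $k$.

\section{The hyperelliptic case}\label{sec:hyp}

In this section we assume \eqref{eq:ass1} and \eqref{eq:ass2}. We say that an effective divisor $D$ \emph{cuts} $R$ if every reduced $\xi\in R$ lies on a member of $|D|$. Then $h^0(D)\ge2$. Moreover, the moving part of $|D|$ and every $D'\ge D$ also cut $R$.

\begin{lemma}\label{lem:cut}
Suppose that $q(S)=0$ or that $R$ is a rational surface. Let $\Lambda\subset R$ be an integral rational curve through a very general point $\xi$. Then $S_\Lambda$ is an integral curve that cuts $R$.
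\end{lemma}

\begin{proof}
The surface $S$ contains only countably many rational curves, and $\xi$ avoids them. If the preimage of $\Lambda$ in $S\times S$ were reducible, its components would be rational. One of them would then project onto a rational curve meeting $\xi$. So the preimage is irreducible, and $G=S_\Lambda$ is an integral curve containing $\xi$.

The class of $G$ lies in a countable subset of $\Pic S$ that does not depend on $\xi$ or $\Lambda$. This is clear if $q(S)=0$. Otherwise, let $\widetilde R$ be a resolution of $R$, and let $I\to\widetilde R$ be the normalized double cover induced by $S\times S\to\Sym^2(S)$. Pulling back to $I$ and pushing forward to $S$ defines a homomorphism $\Pic\widetilde R\to\Pic S$. It sends the strict transform of $\Lambda$ to a positive multiple of $G$. The group $\Pic\widetilde R$ is countable, and multiplication by a positive integer has finite fibres on $\Pic S$. This proves the assertion.

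For each class $L$ in this countable set, lying on a member of $|L|$ is a closed condition on reduced elements of $R$. A very general $\xi$ satisfies it only if all of them do.
\end{proof}

\begin{prop}\label{prop:sing}
Suppose that $q(S)=0$ and $\rho_2=6$. Then one of the following holds.
\begin{itemize}
\item[(i)] Some cycle in $\overline W$ contains $G\times\{0\}$ and $G'\times\{\infty\}$, where $G$ and $G'$ are integral, $G$ cuts $R$, and $G'$ is moving.
\item[(ii)] For very general $x\in S$ there is an integral curve $A\equiv\mu C$, with $\mu>0$ rational, such that $\mult_xA\ge\mu(g+1)$.
\end{itemize}
\end{prop}

\begin{proof}
Assume that (i) fails. We have $\dim R=3$, and $\Gamma\mapsto(\Gamma(0),\Gamma(\infty))$ dominates $R\times R$. Take $(x,\eta)\in S\times R$ very general. The set $R_x=\{z\in S:x+z\in R\}$ is a curve. It has no component in $Z$, for otherwise every element of the threefold $R$ would meet $Z$. By dominance, there are a smooth projective curve $B$, a nonconstant morphism $z:B\to S$, and a family $\Gamma_b\in W$ over a dense open subset of $B$, with
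\[
\Gamma_b(0)=x+z(b),\qquad\Gamma_b(\infty)=\eta.
\]

At each remaining point of $B$, the limit of the rational curves $t\mapsto\Gamma_b(t)$ has a component $\Lambda$ through $\eta$. By Lemma \ref{lem:cut}, $G=S_\Lambda$ is a component of $\lim p_*\Gamma_b$ that cuts $R$. Apply Lemma \ref{lem:coord} to $G$. Since (i) fails, the resulting limit breaks nowhere.

After a finite base change, these local coordinates glue to a $\PP^1$-bundle $P\to B$. It has sections $\tau_0$ and $\tau_\infty$ extending $t=0$ and $t=\infty$. The total space $Y\subset S\times P$ of our family is generically of degree two over $P$. Every curve in a fibre of $Y\to P$ lies in $Z$. By Stein factorization, each fibre has at most two connected components.

Over a point of $\tau_\infty$, both points of $\eta$ are isolated in the fibre, so the fibre is $\eta$. In particular $\tau_0\cap\tau_\infty=\emptyset$. Over a point of $\tau_0$, the point $x$ is isolated in the fibre. If there is a second connected component, then each of the two accounts for one sheet, so the second lies in $R_x$. It must then be a point. Thus $Y\to P$ is finite near both sections.

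Write $\tau_0\equiv\tau_\infty+\lambda\Phi$, where $\Phi$ is a fibre of $P\to B$. Every curve $N\subset P$ disjoint from $\tau_\infty$ satisfies
\begin{equation}\label{eq:lambda}
N.\tau_0=\lambda\,N.\Phi.
\end{equation}
Let $H$ be a general member of a very ample linear system on $S$. Pull it back to $Y$, and let $N$ be the push-forward to $P$. Then \eqref{eq:lambda} reads $H.z_*B=\lambda H.C$. Hence $z_*B\equiv\lambda C$ and $\lambda>0$.

Next, let $N$ be the closure of the set of branch points of the general curves $\widetilde\Gamma_b\to\PP^1$. It misses $\tau_\infty$, so $N.\tau_0=\lambda(2g+2)$. Over a point of $N\cap\tau_0$, the fibre of $Y$ is the single point $x$. Let $u$ be a general local coordinate centred at $x$, with values $u_1,u_2$ on the two sheets. The function $(u_1-u_2)^2$ is holomorphic on $P$ near this point. It vanishes on $N$ and restricts to $(u\circ z)^2$ on $\tau_0$. Therefore
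\[
2\mult_x(z_*B)=2\sum_{z(b)=x}\ord_b(u\circ z)\ge N.\tau_0=\lambda(2g+2).
\]
Dividing by the degree of $B\to A=z(B)$ gives (ii).
\end{proof}

We shall use two known results. The first is due to Xu \cite[Lemma~1]{Xu}; see also \cite[Thm.~A]{KSS}. If integral curves $A$ in an algebraic family have points of multiplicity $w\ge2$ that sweep out a dense subset of $S$, then $A^2\ge w(w-1)+1$. The second concerns a big and nef class $L$ on an Enriques surface: there is an elliptic pencil $|F|$ with $F.L\le2\sqrt{L^2}$ \cite[Cor.~2.7.1, Prop.~2.7.1 and Thm.~3.2.1]{CD}.

\begin{thm}\label{thm:hyp}
Assume \eqref{eq:ass1} and \eqref{eq:ass2}, and let $C\in V$ be general.
\begin{itemize}
\item[(a)] Let $m\ge2$. Suppose that $\dim V\ge3m-3$ and $p_g(S)>0$, or $\dim V\ge3m-2$ and $q(S)>0$, or $\dim V\ge4m-3$. Then $C\sim_{alg}D_1+\dots+D_m$ with
\[
h^0(D_i)\ge2,\qquad\sum_{i<j}D_i.D_j\le\delta+2(m-1).
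\]
Each $|D_i|$ has a member through a general divisor of the $g^1_2$ of $\widetilde C$.
\item[(b)] Suppose that $\dim V\ge4$. Then $C\sim_{alg}D+D'$ with $h^0(D)\ge2$, $h^0(D')\ge2$, $D^2\le D'^2$ and
\[
0\le2D^2\le D.C\le D^2+\delta+2\le2(\delta+2).
\]
At least one of $|D|$ and $|D'|$ has a member through a general divisor of the $g^1_2$. Both do, except possibly when $\dim V=4$ and $p_g(S)=q(S)=0$.
\end{itemize}
The bound $\dim V\ge4$ in (b) cannot be lowered.
\end{thm}

\begin{proof}
The last assertion is Example \ref{exa:biell}.

(a) Suppose first that $p_g(S)=0$ and $q(S)>0$, so that $q(S)=1$. The image of $\Gamma(t)$ in $\Alb S$ does not depend on $t$, and it defines a map $W\to\Alb S$. Replace $W$ by a component of a fibre that contains a curve over $C$, and replace $V$ accordingly. This lowers $\dim V$ by at most one.

Hence, unless $p_g(S)=q(S)=0$, we may assume by Lemma \ref{lem:surf} that $R$ is a rational surface and $\dim V\ge3m-3$. Then $\dim W\ge3m\ge\rho_m+m$. If $p_g(S)=q(S)=0$, then $\dim W\ge4m\ge\rho_m+m$. In both cases, apply Lemma \ref{lem:shatter} with very general $\xi_i$. By Lemma \ref{lem:cut}, the curves $G_i=S_{\Lambda_i}$ cut $R$. Lemma \ref{lem:ineq} now proves (a).

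(b) It suffices to find $C\sim_{alg}D_1+D_2$ with $h^0(D_i)\ge2$, $D_1.D_2\le\delta+2$ and the stated incidence properties. Indeed, we can then apply Lemma \ref{lem:hodge}, with $G_i$ the moving part of $D_i$. By (a), we may assume that $p_g(S)=q(S)=0$ and $\dim V=4$. If $\rho_2\le5$, then $\dim W=7\ge\rho_2+2$, and the proof of (a) applies.

So let $\rho_2=6$, and put $a=K_S.C$. Let $K_0$ be the pullback of the canonical class of the minimal model. Lemma \ref{lem:mum} gives
\begin{equation}\label{eq:a}
0\le K_0.C\le a\le g-5.
\end{equation}
In case (i) of Proposition \ref{prop:sing}, Lemma \ref{lem:ineq} gives the decomposition. Assume that we are in case (ii). By countability, we may take the pointed curves $(A,x)$ in one algebraic family, with $x$ sweeping out a dense subset of $S$ and with $\mu$ and $w=\mult_xA$ constant. Then $A^2\ge w(w-1)+1\ge\frac34w^2$. This follows from Xu's result if $w\ge2$, and from $A^2=\mu^2C^2>0$ if $w=1$. Therefore
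\begin{equation}\label{eq:big}
C^2\ge\tfrac34(g+1)^2.
\end{equation}

If $\kod(S)=2$, then $(K_0.A)^2\ge K_0^2A^2>(w-1)^2$. So $K_0.A\ge w$ and $K_0.C\ge g+1$, against \eqref{eq:a}. Hence $\kod(S)\le1$. We show that there is an elliptic fibration, with fibre $F$, such that
\begin{equation}\label{eq:F}
2F.C\le2(\delta+2)=C^2+a+6-2g.
\end{equation}

If $\kod(S)=1$, the canonical bundle formula gives $K_0\equiv\big(-1+\sum(1-1/m_i)\big)F$. The coefficient is positive, so it is at least $1/6$. Thus $F.C\le6a$. By \eqref{eq:a} and \eqref{eq:big},
\[
11a+2g-6\le13g-61\le\tfrac34(g+1)^2\le C^2.
\]
The middle inequality holds because $3g^2-46g+247$ has negative discriminant. This proves \eqref{eq:F}.

If $\kod(S)=0$, the minimal model is an Enriques surface. Let $L$ be the image of $C$ on it, and let $n_i$ be the multiplicities of $L$ at the points blown up. Then $a=\sum n_i$ and $L^2=C^2+\sum n_i^2\le C^2+a^2$. So we can choose $F$ with
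\[
2F.C\le4\sqrt{C^2+a^2}\le\tfrac13(C^2+a^2)+12.
\]
Since $g\ge5$, we also have
\[
\tfrac23C^2\ge\tfrac12(g+1)^2\ge\tfrac13(g-5)^2+2g+6\ge\tfrac13a^2+2g+6.
\]
Together these give \eqref{eq:F}.

Finally, $h^2(C-F)=0$, because $F.(K_S+F-C)=-F.C<0$. Riemann--Roch, \eqref{eq:a} and \eqref{eq:F} give
\[
h^0(C-F)\ge\delta+g-a-F.C\ge3.
\]
So $D_1\in|C-F|$ cuts $R$. With $D_2=F$ we have $D_1.D_2=F.C\le\delta+2$, as required.
\end{proof}

\section{Further remarks}\label{sec:rem}

\subsection{Remaining cases}
The first bound in \eqref{eq:bounds} is optimal for every $k$. The least bound valid on all surfaces therefore lies between $2k-1$ and $2k+1$. We do not know its value, nor whether $\dim V\ge2k-1$ forces an algebraically moving decomposition whenever $\kod(S)\ge0$. The proof of Theorem \ref{thm:main}(c) uses only that $H^0(\widetilde C,f^*K_S)\ne0$. By Lemma \ref{lem:mum}, a counterexample must thus have $g\ge K_S.C+2k$.

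In the hyperelliptic case with $\kod(S)\ge0$, the exact bound for summands with $h^0\ge2$ is three when $p_g(S)>0$. It is four when $p_g(S)=0$ and $q(S)=1$. When $p_g(S)=q(S)=0$ it is three or four, and we have not decided which.

\subsection{Two statements of \cite{Kn}}
Our references are to the arXiv text of May 2007. Lemma-Example 2.6 there asserts that bielliptic surfaces carry no families of curves with hyperelliptic normalizations. Example \ref{exa:biell} shows that they can.

Theorem 3.3 of \cite{Kn} also includes Enriques surfaces with $\dim V=3$. The argument given for that case treats $\Sym^2(T)\to\Sym^2(S)$ as unramified, where $T$ is the $K3$ cover. However, this map has degree four and only three points over $2x$. We neither use nor reprove that case. Enriques surfaces with $\dim V\ge4$ are covered by Theorem \ref{thm:hyp}.

\end{document}
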